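\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Ballistic Spin Transport for the easy-plane Landau--Lifshitz lattice,\\ in discrete and continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study spin transport at zero magnetization in the integrable lattice Landau--Lifshitz model with easy-plane anisotropy. For the discrete-time model at infinite temperature, we obtain explicit formulas for the Euler-scale spin correlation function and the spin Drude weight, and we prove a central limit theorem for the transferred magnetization. For the Hamiltonian chain, we construct quasi-local conserved quantities that are odd under spin reversal, as conjectured by Prosen and \v{Z}unkovi\v{c}. We deduce that its spin Drude weight is positive at every positive temperature.
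\end{abstract}

\section{Introduction}

The lattice Landau--Lifshitz model \cite{Skl,FT} is a chain of classical spins
\[
S_x=\big(\sqrt{1-s_x^2}\cos\varphi_x,\ \sqrt{1-s_x^2}\sin\varphi_x,\ s_x\big)\in\mathbb S^2,
\qquad \{\varphi_x,s_y\}=\delta_{xy}.
\]
In the easy-plane regime it depends on an anisotropy $\eta\in(0,\pi/2)$. To a spin $S$ we associate
\[
\chi=\eta s,\qquad b=\sqrt{\sin^2\eta-\sin^2\chi}\;e^{i\varphi}.
\]
On a ring of $N\ge3$ sites, the Hamiltonian is
\begin{equation}\label{eq:H}
H=-\sum_{x=1}^N\log q(S_x,S_{x+1}),\qquad
q(S,S')=\cos\chi\cos\chi'+\cot^2\eta\,\sin\chi\sin\chi'+\frac{\re(b\bar b')}{\sin^2\eta}.
\end{equation}
Since $0\le q\le2$, the flow is global on $\{H<\infty\}$. The magnetization obeys the continuity equation
\[
\frac{ds_x}{dt}=j_{x-1}-j_x,\qquad j_x=\partial_{\varphi_{x+1}}\log q(S_x,S_{x+1}),
\]
and $J=\sum_xj_x$ is the total spin current.

\paragraph{Lax matrix and conserved quantities.}
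We use Sklyanin's Lax matrix in the form
\begin{equation}\label{eq:L}
L(S;\lambda)=\begin{pmatrix}\cosh(\lambda+i\chi)&\bar b\\ b&\cosh(\lambda-i\chi)\end{pmatrix},
\qquad \det L=\cosh^2\lambda-\sin^2\eta .
\end{equation}
Up to a scalar factor, this is \cite[(2.15)]{KIPP} with $z=ie^\lambda$. The functions
\begin{equation}\label{eq:trace}
\mathsf t(\lambda)=\Tr\big(L(S_N;\lambda)\cdots L(S_1;\lambda)\big),\qquad\lambda\in\C,
\end{equation}
Poisson commute with each other \cite[Part II, Section III.5]{FT}. At $\lambda_*=i(\eta-\pi/2)$ the Lax matrix has rank one. In terms of the Pauli matrices,
\begin{equation}\label{eq:P}
P(S):=L(S;\lambda_*)=\sin\eta\cos\chi\,(1+\mathbf n\cdot\boldsymbol\sigma),\qquad
\mathbf n=\frac{(\re b,\ \im b,\ \cos\eta\sin\chi)}{\sin\eta\cos\chi},
\end{equation}
and $S\mapsto\mathbf n$ is a diffeomorphism of $\mathbb S^2$. Since $\Tr P(S)P(S')=2\sin^2\eta\;q(S,S')$, the function $e^{-H}$ is proportional to $|\mathsf t(\lambda_*)|^2=\mathsf t(\lambda_*)\mathsf t(\bar\lambda_*)$. Hence every $\mathsf t(\lambda)$ is conserved.

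These conserved quantities are even under the \emph{spin reversal} $(s,\varphi)\mapsto(-s,-\varphi)$, while $J$ is odd. At zero magnetic field they therefore contribute nothing to Mazur's lower bound \cite{Maz} on the spin Drude weight. Prosen and \v{Z}unkovi\v{c} \cite{PZ} nevertheless observed ballistic spin transport in simulations. They posed the problem of explaining it, and conjectured that the model has quasi-local conserved quantities of odd parity.

\paragraph{Discrete time.}
Krajnik, Ilievski, Prosen and Pasquier \cite{KIPP} introduced an integrable time discretization. For a real $\tau\neq0$, the relation
\begin{equation}\label{eq:zc}
L(S_2;\lambda+\tfrac\tau2)L(S_1;\lambda-\tfrac\tau2)=L(S_2';\lambda-\tfrac\tau2)L(S_1';\lambda+\tfrac\tau2)
\quad\text{for all }\lambda
\end{equation}
defines a symplectic map $\Phi(S_1,S_2)=(S_1',S_2')$ that preserves $s_1+s_2$, see Lemma \ref{lem:Phi}. Our $|\tau|$ is $\eta$ times the time step of \cite{KIPP}. The dynamics on $\Z$ is
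\begin{equation}\label{eq:circuit}
\big(S_x(t+1),S_{x+1}(t+1)\big)=\Phi\big(S_x(t),S_{x+1}(t)\big)\qquad\text{for }x+t\text{ odd}.
\end{equation}
We start it from independent uniform spins, which is the invariant state of infinite temperature and zero magnetization. The height function is defined by
\[
h(0,0)=0,\qquad h(x,t)-h(x-1,t)=s_x(t),\qquad h(x,t+1)=h(x,t)\ \text{ for }x+t\text{ even}.
\]
Thus $-h(0,t)$ is the magnetization carried across the bond $(0,1)$ up to time $t$. For even $x$ and $t$, the spin correlation function is
\[
\mathcal C(x,t)=\tfrac12\,\E\big[(s_{x+1}(t)+s_{x+2}(t))(s_1(0)+s_2(0))\big].
\]
Our first result describes both quantities in terms of
\begin{equation}\label{eq:gamma}
\gamma(\lambda)=\frac1{4\eta}\int_{-\eta}^{\eta}\log\frac{\cosh2\lambda+\cos2\chi}{\cosh2\lambda+\cos2\eta}\,d\chi .
\end{equation}
Set $\gamma_\pm(\lambda)=\gamma(\lambda\mp\tau/2)$ and
\[
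\rho=\frac{\gamma_++\gamma_-}{4\eta^2},\qquad
v=\frac{\gamma_+-\gamma_-}{\gamma_++\gamma_-},\qquad
\Sigma(y)=\int_\R|v(\lambda)-y|\,\rho(\lambda)\,d\lambda .
\]

\begin{theorem}\label{thm:1}
Let $\eta\in(0,\pi/2)$ and $\tau\ne0$. The dynamics \eqref{eq:circuit} has the following properties.
\begin{enumerate}[a.]
\item Uniformly in $x$ with $x+t$ even,
\[
\E\big[h(x,t)^2\big]=t\,\Sigma(x/t)+O\big(t^{1/2}\log^{5/2}t\big).
\]
\item If $t\to\infty$ and $x/t\to y\in(-1,1)$ with $x+t$ even, then $h(x,t)/\sqrt t$ converges in law to a centred Gaussian of variance $\Sigma(y)$.
\item For $f\in C^2([-1,1])$ and even $t$,
\[
\sum_{x\text{ even}}f(x/t)\,\mathcal C(x,t)=\int_\R f(v(\lambda))\rho(\lambda)\,d\lambda+O\big(t^{-1/2}\log^{5/2}t\big).
\]
In particular, the spin Drude weight is
\begin{equation}\label{eq:Drude}
\mathcal D:=\lim_{t\to\infty}\frac1{t^2}\sum_{x\text{ even}}x^2\,\mathcal C(x,t)
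=\frac1{4\eta^2}\int_\R\frac{(\gamma_+-\gamma_-)^2}{\gamma_++\gamma_-}\,d\lambda>0 .
\end{equation}
\end{enumerate}
\end{theorem}

For real $\lambda$, the matrix \eqref{eq:L} is a positive multiple of an element of $SU(1,1)$. The product in \eqref{eq:trace} then has a real rotation number $R_N(\lambda)$, which we define in Section \ref{sec:ham}. Our second result shows that these are the conserved quantities conjectured in \cite{PZ}. We write $\E_{\beta,N}$ for the expectation under the Gibbs measure proportional to $e^{-\beta H}\prod_xdS_x$, where $dS$ is the uniform probability on $\mathbb S^2$.

\begin{theorem}\label{thm:2}
Let $\eta\in(0,\pi/2)$, $\lambda\in\R$ and $\beta>0$. The Hamiltonian chain \eqref{eq:H} has the following properties.
\begin{enumerate}[a.]
\item $R_N(\lambda)$ is conserved and odd under spin reversal. It is quasi-local in the following sense. Under the uniform product measure on $(\mathbb S^2)^\Z$ there is a bounded odd function $\mathsf r_1$, with translates $\mathsf r_x$, such that
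\[
\Big|R_N(\lambda)-\sum_{x=1}^N\mathsf r_x\Big|\le\pi\quad\text{a.s.},\qquad
\big\|\mathsf r_1-\E[\mathsf r_1\mid S_{1-k},\dots,S_1]\big\|_{L^2}\le Ce^{-ck}.
\]
\item $\E_{\beta,N}[R_N(\lambda)^2]\le CN$, and there is $B=B(\beta,\eta,\lambda)>1$ such that
\[
\lim_{N\to\infty}\frac1N\E_{\beta,N}\big[J\,R_N(\lambda)\big]=\frac{1-1/B}{2\beta}.
\]
\item There is $c>0$ such that, for all large $N$ and all $T>0$,
\[
\frac1N\,\E_{\beta,N}\Big[\Big(\frac1T\int_0^TJ(t)\,dt\Big)^2\Big]\ge c .
\]
\end{enumerate}
\end{theorem}

Point c.\ is uniform in $T$, so it bounds the Drude weight from below when $N\to\infty$ is taken before $T\to\infty$. We do not determine the value of the Drude weight of the Hamiltonian chain.

To our knowledge, ballistic spin transport at zero magnetization had not been proved for either model. For \eqref{eq:circuit}, the Drude weight was computed numerically in \cite{KIPP}, where its positivity was left unexplained, and Gaussian fluctuations were observed in \cite{KIP}. For \eqref{eq:H}, Bastianello, Krajnik and Ilievski \cite{BKI} derived integral equations for the Drude weight by a non-rigorous semiclassical limit of the thermodynamic Bethe ansatz, and found agreement with simulations. Formula \eqref{eq:Drude} has the form expected from generalized hydrodynamics \cite{DS}. In the quantum XXZ chain, odd quasi-local charges were constructed by Prosen \cite{Pro} and by Prosen and Ilievski \cite{PI}. The closest rigorous work on a classical lattice is that of Aggarwal and Nicoletti \cite{AN}, who obtain current fluctuations and two-point functions for the Toda lattice. We do not use their results.

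Our argument does not follow quasi-particles. The magnetization is an integral over $\lambda$ of the derivative of a Pr\"ufer angle. We integrate by parts along the Hamiltonian flow generated by this angle. This expresses the variance of $h$ through the hyperbolic distance between two points, each of which is built from independent spins.

Several ingredients have well-known precedents. Rotation numbers appear as invariants of isospectral flows in \cite{JM}. Their role here is close to that of the topological charge of real finite-gap sine-Gordon solutions \cite{GN}. The vector field of Section \ref{sec:flow} is an infinitesimal dressing transformation \cite{STS}. Pr\"ufer angles with rotation-invariant coefficients are used as in \cite{KS}, and the Gaussian limit is identified by Stein's equation \cite{Ste}.

Section \ref{sec:flow} introduces the flow and computes averages along it. In Section \ref{sec:mag} we write the magnetization of part of a chain as a spectral integral. Theorem \ref{thm:1} is proved in Section \ref{sec:main}, and Theorem \ref{thm:2} in Section \ref{sec:ham}. Two technical lemmas are proved in the appendix. The constants $C,c>0$ depend only on $\eta$ and $\tau$, except in Theorem \ref{thm:2} and its proof, where they may depend on $\beta$ and $\lambda$.

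\section{The Hamiltonian flow of the Pr\"ufer angle}\label{sec:flow}

In this section and the next, a \emph{chain} consists of spins $S_1,\dots,S_N$ and fixed shifts $\epsilon_x\in\{0,\pm\tau/2\}$. The symbol $\E$ refers to independent uniform spins. We set
\[
G_x(\lambda)=L(S_x;\lambda+\epsilon_x)\cdots L(S_1;\lambda+\epsilon_1),\qquad M_x=\chi_1+\dots+\chi_x .
\]

\subsection{Pr\"ufer variables}

Let $\lambda\in\R$, $a_x=\cosh(\lambda+\epsilon_x+i\chi_x)$ and $\Delta_x=(|a_x|^2-|b_x|^2)^{1/2}$. By \eqref{eq:L}, $\Delta_x\ge\cos\eta$ does not depend on the spin. The action of $L/\Delta_x$ on vectors $(\xi,\bar\xi)^{\mathsf T}$ gives the recursion
\begin{equation}\label{eq:rec}
\Delta_x\xi_x=a_x\xi_{x-1}+\bar b_x\bar\xi_{x-1},\qquad \xi_0=e^{i\theta_0}.
\end{equation}
Each step is an area-preserving real-linear map of $\C$. We write $\xi_x=\sqrt{p_x}\,e^{i\theta_x}$, with the lift
\begin{equation}\label{eq:theta}
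\theta_x=\theta_{x-1}+\arg a_x+\arg\big(1+\bar b_xe^{-2i\theta_{x-1}}/a_x\big).
\end{equation}
Both arguments are taken in $(-\pi/2,\pi/2)$. Preservation of area gives
\begin{equation}\label{eq:area}
\partial\theta_y/\partial\theta_x=p_x/p_y,\qquad x\le y.
\end{equation}
A dot denotes the derivative in $\lambda$ at fixed $\theta_0$. Finally, we define a point of the upper half-plane by
\[
\zeta_x=p_x(2\dot\theta_x+i),\qquad\text{so that }\zeta_0=i .
\]

\begin{lemma}\label{lem:iid}
The ratios $p_x/p_{x-1}$ are independent, and their laws do not depend on $\theta_0$. Moreover,
\[
\E\log\frac{p_x}{p_{x-1}}=2\gamma(\lambda+\epsilon_x),\qquad
\E\frac{p_{x-1}}{p_x}=1,\qquad
\Big|\log\frac{p_x}{p_{x-1}}\Big|\le Ce^{-|\lambda|},\qquad
\E|\dot\theta_x|\le Cx .
\]
\end{lemma}

\begin{proof}
We have $p_x/p_{x-1}=|a_x+\bar b_xe^{-2i\theta_{x-1}}|^2/\Delta_x^2$. Given $s_x$ and the preceding spins, the phase of the second summand is uniform. This gives independence. The averages of $\log|a+be^{i\varphi}|$ and $|a+be^{i\varphi}|^{-2}$ over $\varphi$ are $\log|a|$ and $(|a|^2-|b|^2)^{-1}$, which gives the two identities. The third claim follows because $|b_x/a_x|$ is $O(e^{-|\lambda|})$ and bounded away from $1$. Finally, \eqref{eq:theta} and \eqref{eq:area} give $|\dot\theta_x|\le C\sum_{y=1}^xp_y/p_x$.
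\end{proof}

\subsection{The flow and its averages}

Fix $\lambda\in\R$ and $\theta_0$. We define a vector field $V$ by
\[
V\chi_x=p_x-p_{x-1},\qquad V\bar b_x=i\big(\dot a_x\,\xi_{x-1}^2-\overline{\dot a_x}\,\xi_x^2\big).
\]
For $\sinh\delta\ne0$ we also set
\[
K_\delta(\xi)=\frac{i}{\sinh\delta}\begin{pmatrix}|\xi|^2\cosh\delta&-\xi^2\\ \bar\xi^2&-|\xi|^2\cosh\delta\end{pmatrix},
\qquad k_\delta(\alpha)=\frac{\cosh\delta-\cos2\alpha}{\sinh\delta}.
\]

\begin{lemma}\label{lem:V}
$V$ is a smooth vector field on $(\mathbb S^2)^N$. For $0\le x\le N$:
\begin{enumerate}[i.]
\item $VG_x(\lambda+\delta)=K_\delta(\xi_x)G_x(\lambda+\delta)-G_x(\lambda+\delta)K_\delta(\xi_0)$ for $\delta\in\C\setminus i\pi\Z$;
\item $VM_x=p_x-1$, \ $V\theta_x=0$, \ $V\log p_x=-4p_x\dot\theta_x$, \ and \ $V\zeta_x=-(1+\zeta_x^2)$;
\item $V=-\frac2\eta\,p_N\{\theta_N,\cdot\,\}$. In particular, $\E[Vf/p_N]=0$ for every $C^1$ function $f$.
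\end{enumerate}
\end{lemma}

\begin{proof}
Consider one site, drop its index, and write $\xi,\xi',p,p'$ for $\xi_{x-1},\xi_x,p_{x-1},p_x$. From \eqref{eq:rec} and its inverse $\Delta\xi=\bar a\xi'-\bar b\bar\xi'$ we get
\[
b\xi'^2+\bar b\bar\xi^2=a(p'-p),\qquad \bar a\xi'^2-a\xi^2=\bar b(p+p').
\]
Let $\delta$ be real and $L=L(S;\lambda+\epsilon+\delta)$. Its upper left entry is $a_\delta=a\cosh\delta+\dot a\sinh\delta$. The entries in the first row of $K_\delta(\xi')L-LK_\delta(\xi)$ are
\begin{align*}
\frac i{\sinh\delta}\big((p'-p)a_\delta\cosh\delta-b\xi'^2-\bar b\bar\xi^2\big)&=i(p'-p)\dot a_\delta=Va_\delta,\\
\frac i{\sinh\delta}\big((p+p')\bar b\cosh\delta-\bar a_\delta\xi'^2+a_\delta\xi^2\big)&=i\big(\dot a\xi^2-\overline{\dot a}\,\xi'^2\big)=V\bar b .
\end{align*}
The second row follows by conjugation. So $VL=K_\delta(\xi')L-LK_\delta(\xi)$, and this extends to complex $\delta$ by analyticity. As $K_\delta$ is traceless, $V\det L=0$, that is, $V(|b|^2+\sin^2\chi)=0$. Hence $V$ is tangent to the phase space. Point i.\ and the formula for $VM_x$ follow by telescoping.

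For real $\delta$, let $z_x$ solve \eqref{eq:rec} at the parameter $\lambda+\delta$ with $z_0=e^{i(\theta_0+\alpha_0)}$, and put $\alpha_x=\arg z_x-\theta_x$. The matrix $K_\delta(\xi_x)$ multiplies $z_x$ by
\[
p_x\Big(-\frac{\sin2\alpha_x}{\sinh\delta}+ik_\delta(\alpha_x)\Big).
\]
Point i.\ and \eqref{eq:area} therefore give
\begin{equation}\label{eq:Varg}
V\arg z_x=p_xk_\delta(\alpha_x)-k_\delta(\alpha_0)|z_x|^{-2}.
\end{equation}
Now take $\alpha_0=0$. Then $\alpha_x=\delta\dot\theta_x+O(\delta^2)$ and $V\log|z_x|=-p_x\sin2\alpha_x/\sinh\delta+O(\delta)$. Letting $\delta\to0$ gives $V\log p_x=-4p_x\dot\theta_x$. The orders $\delta^0$ and $\delta^1$ in \eqref{eq:Varg} give
\[
V\theta_x=0,\qquad V\dot\theta_x=\frac{p_x}2+2p_x\dot\theta_x^2-\frac1{2p_x}.
\]
Together these yield $V\zeta_x=-(1+\zeta_x^2)$.

For point iii., consider again one site, with $\xi$ fixed. By \eqref{eq:theta}, the substitution
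\begin{equation}\label{eq:rot}
(\theta,\varphi)\mapsto(\theta+\alpha,\varphi-2\alpha)
\end{equation}
adds $\alpha$ to $\theta'$. Hence $\partial_\varphi\theta'=\frac12(p/p'-1)$. The fields $V$ and $-\frac2\eta p'\{\theta',\cdot\}$ thus agree on $\chi$, and both annihilate $\theta'$. They coincide where $d\theta'\wedge d\chi\ne0$. This set is dense, since $p'-p$ is a nonzero real-analytic function of the spin. For a chain, \eqref{eq:area} gives $p_x\,d\theta_x=p_N\,d\theta_N$ when only $S_x$ varies. Summing over $x$ proves the formula. The last claim is Liouville's theorem.
\end{proof}

Let $\Psi_r$ be the flow of $V$. We write
\[
\langle f\rangle=\frac1\pi\int_0^\pi f\circ\Psi_r\,dr,\qquad
\ell(\zeta,\zeta')=\log\frac{|\zeta-\bar\zeta'|^2}{4\im\zeta\,\im\zeta'} .
\]
Here $\ell=2\log\cosh(d/2)$, where $d$ is the hyperbolic distance between $\zeta$ and $\zeta'$.

\begin{lemma}\label{lem:avg}
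Let $\zeta,\zeta'$ be smooth functions with values in the upper half-plane, both solving $V\zeta=-(1+\zeta^2)$. Put $p=\im\zeta$ and $p'=\im\zeta'$.
\begin{enumerate}[i.]
\item $\zeta\circ\Psi_\pi=\zeta$, \ $\langle p\rangle=1$, \ and \ $\langle p\log(p/p')\rangle=\ell(\zeta,\zeta')$.
\item If $f$ is continuous and $f\circ\Psi_\pi=f$, then $\E[f/p_N]=\E\langle f\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solving the equation gives $\zeta\circ\Psi_r=(\zeta\cos r-\sin r)/(\zeta\sin r+\cos r)$. With $y=-\cot r$,
\[
(p\circ\Psi_r)\,dr=\frac{p\,dy}{|\zeta-y|^2},\qquad
\frac{p\circ\Psi_r}{p'\circ\Psi_r}=\frac{p\,|\zeta'-y|^2}{p'\,|\zeta-y|^2}.
\]
The first expression is $\pi$ times the Poisson kernel at $\zeta$. The Poisson integral of $\log|\zeta'-y|^2$ at $\zeta$ is $\log|\zeta-\bar\zeta'|^2$. This proves i.

By Lemma \ref{lem:V}, the flow preserves the measure $p_N^{-1}\prod_xdS_x$. So $\E[f/p_N]=\E[\langle f\rangle/p_N]$. Apply the same identity to $p_N\langle f\rangle$. Since $\langle f\rangle$ is invariant and $\langle p_N\rangle=1$, it gives $\E\langle f\rangle=\E[\langle f\rangle/p_N]$.
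\end{proof}

\section{The magnetization as a spectral integral}\label{sec:mag}

As $\lambda$ runs over $\R$, the angle $\theta_m$ increases by $2M_m$. Integration by parts along $V$ produces $p_m\dot\theta_m/p_N$ rather than $\dot\theta_m$. In this section we show that the two have nearly the same integral. We need the following estimate, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:two}
For all $m$, all $\lambda\in\R$ and $0<\delta\le1/2$,
\[
\E\dist\big(\theta_m(\lambda+\delta)-\theta_m(\lambda),\pi\Z\big)\le C\delta\log(1/\delta).
\]
\end{lemma}

\begin{proposition}\label{prop:mag}
For $N\ge2$ and $0\le m\le N$,
\[
\E\,\Big|\int_{-\log N}^{\log N}\frac{p_m\dot\theta_m}{p_N}\,d\lambda-2M_m\Big|\le C\log^2N .
\]
\end{proposition}

\begin{proof}
Write $\theta=\theta_m$. By \eqref{eq:theta}, $\theta(\pm\log N)=\theta_0\pm M_m+O(1)$. Let $\vartheta\mapsto\vartheta+f_\lambda(\vartheta)$ be the angle map of the sites $m+1,\dots,N$. The function $f_\lambda$ is $\pi$-periodic and independent of $S_1,\dots,S_m$, and $p_m/p_N=1+f_\lambda'(\theta)$. So it suffices to bound $\E|\mathcal E|$, where
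\[
\mathcal E=\int_{-\log N}^{\log N}f_\lambda'(\theta(\lambda))\,\dot\theta(\lambda)\,d\lambda .
\]
For each fixed $\vartheta$, Lemma \ref{lem:iid} gives
\begin{equation}\label{eq:fb}
\E|f_\lambda'(\vartheta)|\le2,\qquad \E|\partial_\lambda f_\lambda(\vartheta)|\le CN .
\end{equation}

Divide the range of integration into intervals $I=[\lambda_-,\lambda_+]$ of a common length $\delta\in[\frac12N^{-2},N^{-2}]$. Let $\mathcal E_I$ be the contribution of $I$, and put
\[
\theta_\pm=\theta(\lambda_\pm),\qquad T_I=\int_I|\dot\theta|\,d\lambda,\qquad d_I=\dist(\theta_+-\theta_-,\pi\Z).
\]
Integrating the total derivative of $f_\lambda(\theta(\lambda))$ gives
\[
\mathcal E_I=f_{\lambda_-}(\theta_+)-f_{\lambda_-}(\theta_-)
+\int_I\big[(\partial_\lambda f_\lambda)(\theta_+)-(\partial_\lambda f_\lambda)(\theta(\lambda))\big]d\lambda .
\]
We apply \eqref{eq:fb} to the definition of $\mathcal E_I$ and, using periodicity, to this identity. We obtain
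\begin{equation}\label{eq:min}
\E\big[\,|\mathcal E_I|\ \big|\ S_1,\dots,S_m\big]\le\min\big(2T_I,\ 2d_I+CN\delta\big).
\end{equation}

Call $I$ exceptional if $T_I>1$ or if $\dot\theta$ changes sign on $I$. On all other intervals $T_I=d_I$. Up to a positive factor, $\dot\theta=\im(\bar\xi_m\dot\xi_m)/p_m$ is a Laurent polynomial in $e^\lambda$ with exponents between $-2m$ and $2m$. It therefore changes sign at most $4N$ times. Also $\E\sum_IT_I\le CN\log N$ by Lemma \ref{lem:iid}. So the expected number of exceptional intervals is at most $CN\log N$. Using the second bound in \eqref{eq:min} on these, and the first bound elsewhere, we find
\[
\E|\mathcal E|\le2\sum_I\E\,d_I+CN^2\delta\log N .
\]
By Lemma \ref{lem:two}, the right-hand side is at most $C\log^2N$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:main}

We use the following properties of the two-body map. They are due to \cite{KIPP}, and a short proof is included in Appendix \ref{app}.

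\begin{lemma}\label{lem:Phi}
For every $(S_1,S_2)$, equation \eqref{eq:zc} has a unique solution $(S_1',S_2')$. The resulting map $\Phi$ is a symplectic diffeomorphism of $(\mathbb S^2)^2$, and $s_1'+s_2'=s_1+s_2$.
\end{lemma}

Consider the lattice of vertices $(x,t)$ with $x+t$ even and $t\ge-1$. If $x+t$ is odd, place $S_x(t)$ on the \emph{descending} edge from $(x-1,t)$ to $(x,t-1)$, with shift $-\tau/2$. If $x+t$ is even, place it on the \emph{ascending} edge from $(x-1,t-1)$ to $(x,t)$, with shift $\tau/2$. The increment of $h$ along an edge is the third component of its spin.

A finite path traversed from left to right defines a chain. One application of $\Phi$ replaces the two lower edges of a face by the two upper ones. By \eqref{eq:zc}, this does not change the product of the Lax matrices. Every finite path is part of a path obtained from the initial zigzag by finitely many such moves. By Lemma \ref{lem:Phi}, its spins are therefore independent and uniform.

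\begin{proposition}\label{prop:stein}
Let $|x|<t$ with $x+t$ even, and let $Y=h(x,t)/\sqrt t$. For every $g\in C_b^2(\R)$,
\[
\big|\E[Yg(Y)]-\Sigma(x/t)\,\E[g'(Y)]\big|\le\frac C{\sqrt t}\big(\|g\|_\infty\log^2t+\|g'\|_\infty+\|g''\|_\infty\big).
\]
\end{proposition}

\begin{proof}
Let $m=(t-x)/2$, $\tilde m=(t+x)/2$ and $N=t$. We consider two paths from $(-m,m)$ to $(\tilde m,\tilde m)$. The lower path descends $m$ steps to $(0,0)$ and then ascends. The upper path ascends $\tilde m$ steps to $(x,t)$ and then descends. Start \eqref{eq:rec} with $\theta_0=0$ on both.

Write $p,\theta,\zeta,M$ for the variables of the lower chain at $(0,0)$, and $\tilde p,\tilde\theta,\tilde\zeta,\tilde M$ for those of the upper chain at $(x,t)$. Then
\[
Y=\frac{\tilde M-M}{\eta\sqrt t}.
\]
The upper chain is the image of the lower one under a symplectic diffeomorphism, and the two chains have the same $\xi_N$. By point iii.\ of Lemma \ref{lem:V}, they define the same vector field $V$. So point ii.\ of that lemma applies to both sets of variables.

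\emph{Step 1: integration by parts.} Let $\omega=p\,\partial_\lambda\theta/p_N$ and $\tilde\omega=\tilde p\,\partial_\lambda\tilde\theta/p_N$. The identity $\E[Vf/p_N]=0$ for $f=g(Y)\log(\tilde p/p)$ reads
\begin{equation}\label{eq:ward}
4\eta\sqrt t\;\E\big[(\tilde\omega-\omega)g(Y)\big]=\E\Big[\frac{W}{p_N}\,g'(Y)\Big],
\qquad W=(\tilde p-p)\log\frac{\tilde p}p\ge0 .
\end{equation}
By Lemma \ref{lem:avg}, $\langle W\rangle=2\ell$ with $\ell=\ell(\zeta,\tilde\zeta)$. Moreover $VY=(\tilde p-p)/(\eta\sqrt t)$ and $\langle p\rangle=\langle\tilde p\rangle=1$. Hence $Y\circ\Psi_\pi=Y$ and $|Y\circ\Psi_r-Y|\le\pi/(\eta\sqrt t)$. Point ii.\ of Lemma \ref{lem:avg} now gives
\begin{equation}\label{eq:ward2}
\Big|\E\Big[\frac W{p_N}g'(Y)\Big]-2\,\E[\ell\,g'(Y)]\Big|\le\frac C{\sqrt t}\,\|g''\|_\infty\,\E[\ell].
\end{equation}

\emph{Step 2: the size of $\ell$.} Since $p+\tilde p\le|\zeta-\bar{\tilde\zeta}|\le2\max(|\zeta|,|\tilde\zeta|)$,
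\begin{equation}\label{eq:ellb}
-\log4\ \le\ \ell-\Big|\log\frac{\tilde p}p\Big|\ \le\ 2\log\frac{|\zeta|}p+2\log\frac{|\tilde\zeta|}{\tilde p}.
\end{equation}
Lemma \ref{lem:avg} with $\zeta'=i$, followed by Lemma \ref{lem:iid}, gives
\[
\E\,\ell(\zeta,i)=\E\Big[\frac p{p_N}\log p\Big]=\E\log p .
\]
This says that $\E\log(|\zeta+i|/p)=\log2$. So $\E\log(|\zeta|/p)\le\log2$, and the same holds for the upper chain.

By Lemma \ref{lem:iid}, $\log p$ and $\log\tilde p$ have means $2m\gamma_+$ and $2\tilde m\gamma_-$, and variances at most $Cte^{-2|\lambda|}$. Furthermore $m\gamma_+-\tilde m\gamma_-=2\eta^2t\,\rho\,(v-x/t)$. Therefore \eqref{eq:ellb} implies
\begin{equation}\label{eq:ellc}
\E\,\big|\ell-4\eta^2t\,\rho\,|v-x/t|\,\big|\le C\big(1+\sqrt t\,e^{-|\lambda|}\big).
\end{equation}

\emph{Step 3: integration over $\lambda$.} Integrate \eqref{eq:ward} over $|\lambda|\le\log t$. By Proposition \ref{prop:mag}, applied to each chain, the left-hand side becomes
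\[
8\eta^2t\,\E[Yg(Y)]+O\big(\|g\|_\infty\sqrt t\log^2t\big).
\]
By \eqref{eq:ward2}, \eqref{eq:ellc} and the bound $\rho\le Ce^{-2|\lambda|}$, the right-hand side becomes
\[
8\eta^2t\,\Sigma(x/t)\,\E[g'(Y)]+O\big(\sqrt t\,(\|g'\|_\infty+\|g''\|_\infty)\big).
\]
Dividing by $8\eta^2t$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
For $|\alpha|<\pi$ one has $\int_\R\sin\alpha\,(\cosh y+\cos\alpha)^{-1}dy=2\alpha$. So the logarithm in \eqref{eq:gamma} has integral $2(\eta^2-\chi^2)$ over $\lambda$, and $\int\gamma=2\eta^2/3$. It follows that
\[
\int\rho=\frac13,\qquad\int v\rho=0,\qquad|v|<1 .
\]

a. If $|x|\ge t$, a path joins $(0,0)$ and $(x,t)$. Hence $\E[h(x,t)^2]=|x|/3=t\Sigma(x/t)$ exactly.

Let $|x|<t$. Hoeffding's inequality for $M$ and $\tilde M$ gives $\mathbb P(|Y|>A)\le t^{-2}$ for some $A=C\sqrt{\log t}\ge1$. Also $|Y|\le\sqrt t$. Choose $g$ with $g(y)=y$ on $[-A,A]$, $|g|\le2A$ and $|g'|,|g''|\le C$. Proposition \ref{prop:stein} then gives $\E[Y^2]=\Sigma(x/t)+O(t^{-1/2}\log^{5/2}t)$.

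b. Let $\phi(k)=\E e^{ikY}$. Applying Proposition \ref{prop:stein} to the real and imaginary parts of $e^{ik\,\cdot}$ gives $\phi'(k)=-k\Sigma(y)\phi(k)+o(1)$, locally uniformly in $k$. Since $\phi(0)=1$, we get $\phi(k)\to e^{-k^2\Sigma(y)/2}$.

c. Let $U(x)=\E[h(x,t)^2]$ and $\nabla^2U(x)=U(x+2)+U(x-2)-2U(x)$. Invariance under even translations gives $\mathcal C=\frac14\nabla^2U$. By point a.,
\[
U(x)=\int_\R|x-tv(\lambda)|\,\rho(\lambda)\,d\lambda+e(x),
\]
where $e(x)=0$ for $|x|\ge t$ and $|e(x)|\le Ct^{1/2}\log^{5/2}t$. In particular, $\mathcal C(x,t)=0$ for $|x|>t$.

The sum $\frac14\sum_xf(x/t)\nabla^2|x-tv|$ is the linear interpolation of $f$ at $v$ on a grid of mesh $2/t$. It equals $f(v)+O(t^{-2})$. After summation by parts, the contribution of $e$ has $O(t)$ terms, each of size $O(t^{-2}\max|e|)$. This proves the formula, and $f(y)=y^2$ gives \eqref{eq:Drude}. The integral there is positive because $\gamma$ is not periodic.
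\end{proof}

\section{The Hamiltonian chain}\label{sec:ham}

In this section we prove Theorem \ref{thm:2}. All the shifts $\epsilon_x$ vanish, and $\lambda\in\R$ is fixed.

\subsection{The rotation number}

Let $F:\theta_0\mapsto\theta_N$ be the angle map \eqref{eq:theta} of the ring. It is increasing and commutes with translation by $\pi$. We define
\[
R_N=R_N(\lambda)=\lim_{k\to\infty}F^k(0)/k .
\]
By the standard properties of rotation numbers, $R_N$ is continuous in the spins, and
\begin{equation}\label{eq:RF}
|R_N-(F(\theta)-\theta)|\le\pi\quad\text{for every }\theta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2}, point a.]
If $|\mathsf t(\lambda)|\le2\Delta^N$, then $2\Delta^N\cos R_N=\mathsf t(\lambda)$. Otherwise $R_N\in\pi\Z$. Since $\mathsf t(\lambda)$ is conserved, $R_N$ stays in a discrete set along each trajectory. By continuity it is constant. Spin reversal conjugates $a_x$ and $b_x$, so it replaces $F(\theta)$ by $-F(-\theta)$. Hence $R_N$ is odd.

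Now take independent uniform spins on $\Z$. Let $\theta_x^{(k)}$ be the angle started from $0$ at the site $-k$. Consider the solutions of \eqref{eq:rec} with angles $\theta^{(k)}$ and $\theta^{(k+1)}$, normalized to have modulus one at $-k$. Let $p,p'$ be their squared moduli at $0$. Preservation of area gives $|\sin(\theta_0^{(k)}-\theta_0^{(k+1)})|\le(pp')^{-1/2}$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:iid},
\[
\E\big|\sin(\theta_0^{(k)}-\theta_0^{(k+1)})\big|^{1/2}\le\big(\E\,p_1^{-1/2}\big)^k .
\]
Here $\E\,p_1^{-1/2}<1$, because $p_1^{-1}$ is non-constant with mean one.

So the angles converge modulo $\pi$, almost surely and exponentially fast in $L^2$, to a stationary solution of \eqref{eq:theta}. The increment in \eqref{eq:theta} is a bounded, Lipschitz, $\pi$-periodic function of $\theta_{x-1}$. Therefore $\mathsf r_x=\lim_k(\theta_x^{(k)}-\theta_{x-1}^{(k)})$ exists, is odd, and satisfies the stated approximation bound. The bound on $R_N-\sum_x\mathsf r_x$ is \eqref{eq:RF}.
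\end{proof}

\begin{remark}
The even quantity $\mathsf t(\lambda)$ determines $R_N$ only up to a discrete choice. Thus $R_N$ distinguishes connected components of the level sets of the standard conserved quantities. This is why the parity argument recalled in the introduction does not exclude it.
\end{remark}

\subsection{Overlap with the current}

Write the matrix \eqref{eq:P} as $P(S)=\psi(S)\psi(S)^*$ with $\psi(S)\in\C^2$. Each continuous function $f(S,\theta)$ on $\mathbb S^2\times\R/\pi\Z$ extends uniquely to $\C^2\times\R/\pi\Z$ by
\[
f(z\psi(S),\theta)=|z|^{2\beta}f(S,\theta),\qquad z\in\C .
\]
Put $Q_\theta=K_{\lambda_*-\lambda}(e^{i\theta})$, so that $Q_\theta^2=-1$. Let $\theta_1,p_1$ be given by one step of \eqref{eq:rec} with spin $S$ and initial angle $\theta$. We define
\begin{gather*}
\cT f(\psi,\theta)=\int f(P(S)\psi,\theta_1)\,dS,\qquad
\cT'f(\psi,\theta)=\int f(P(S)\psi,\theta_1)\,\frac{dS}{p_1},\\
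\cA f(\psi,\theta)=\frac1\pi\int_0^\pi f(e^{rQ_\theta}\psi,\theta)\,dr,\qquad
\Pi f(\psi)=\frac1\pi\int_0^\pi f(\psi,\theta)\,d\theta .
\end{gather*}
Since $e^{\pi Q_\theta}=-1$, we have $\cA^2=\cA$.

On functions of $S$ alone, $\cT$ is the transfer operator $\cK$ of the Gibbs measure. Its kernel $\cK(S,S')=(2\sin^2\eta\;q(S,S'))^\beta$ is symmetric and continuous, and $\cK^2$ has a strictly positive kernel. By the Perron--Frobenius theorem, the top eigenvalue $\Lambda$ is simple and has a continuous eigenfunction $w>0$. We normalize it by $\int w^2dS=1$. It does not depend on $\varphi$, and uniformly in $S,S'$,
\begin{equation}\label{eq:mix}
\cK^m(S,S')=\Lambda^mw(S)w(S')\big(1+O(e^{-cm})\big).
\end{equation}
Let $(S_x)_{x\ge0}$ be the Markov chain with transition density $\cK(S,S')w(S')/(\Lambda w(S))$. Then $(S_x,\theta_x\bmod\pi)$ is a Markov chain with transition operator $f\mapsto\cT(wf)/(\Lambda w)$.

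\begin{lemma}\label{lem:u}
Let $u=\cA w/w$.
\begin{enumerate}[i.]
\item $u(S_x,\theta_x)/p_x$ is a martingale, for any initial state.
\item $\frac1\pi\int_0^\pi u(S,\theta)\,d\theta$ is a constant $B$, and $B>1$.
\item The chain $(S_x,\theta_x\bmod\pi)$ has a stationary law $\mu$ with $\int u\,d\mu=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the flow $\Psi_r$ for a chain of one site with initial angle $\theta$. By Lemma \ref{lem:V}, it preserves $\theta_1$ and the measure $dS/p_1$, and
\[
(P\circ\Psi_r)\,e^{rQ_\theta}=e^{r'Q_{\theta_1}}P,\qquad r'=\int_0^rp_1\circ\Psi_y\,dy .
\]
By Lemma \ref{lem:avg}, $r'$ runs over $[0,\pi]$ when $r$ does. Changing variables from $r'$ to $r$, we get
\[
\cT'\cA f(\psi,\theta)=\frac1\pi\int_0^\pi\!\!\int(p_1\circ\Psi_r)\,f\big((P\circ\Psi_r)e^{rQ_\theta}\psi,\theta_1\big)\frac{dS}{p_1}\,dr=\cA\cT f(\psi,\theta).
\]
In particular $\cT'\cA w=\Lambda\cA w$, which is point i.

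Since $d\theta_1=d\theta/p_1$, we also have $\Pi\cT'=\cK\Pi$. So $\Pi\cA w$ is an eigenfunction of $\cK$ with eigenvalue $\Lambda$. Hence $\Pi\cA w=Bw$ for a constant $B>0$.

We now show that $B>1$. Let $g=e^{rQ_\theta}$, with $r$ and $\theta$ independent and uniform on $[0,\pi]$. Then $\E\,w(g\psi)=Bw(\psi)$. The law of $g$ is invariant under conjugation by diagonal unitary matrices. It is also invariant under conjugation by $\sigma_1$, because $\sigma_1Q_\theta\sigma_1=-Q_{-\theta}$. Write $g^*g=m_0+\mathbf m\cdot\boldsymbol\sigma$, where $m_0^2-|\mathbf m|^2=1$. These invariances show that $\mathbf m$ and $-\mathbf m$ have the same law.

For a unit vector $\psi$, the vector $\mathbf e=\psi^*\boldsymbol\sigma\psi$ also has length one, and
\[
\E|g\psi|^{2\beta}=\tfrac12\E\big[(m_0+\mathbf m\cdot\mathbf e)^\beta+(m_0-\mathbf m\cdot\mathbf e)^\beta\big]
\ge\E\big(m_0^2-(\mathbf m\cdot\mathbf e)^2\big)^{\beta/2}\ge1 .
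\]
Equality throughout forces $\mathbf m=0$ almost surely, so that $Q_\theta$ would be anti-Hermitian. This is false, because $\coth(\lambda_*-\lambda)$ is not real. By compactness, $\E|g\psi|^{2\beta}\ge(1+c)|\psi|^{2\beta}$ for all $\psi$. We iterate this with independent copies of $g$. Since $w(\psi)$ is comparable to $|\psi|^{2\beta}$, we obtain $B\ge1+c$.

Finally, let $\kappa(f)=\int w\,\Pi f\,dS$. The symmetry of $\cK$ gives $\kappa\cT'=\Lambda\kappa$, and so $\kappa\cA\cT=\Lambda\kappa\cA$. Therefore $\mu(f)=\kappa(\cA(wf))/B$ is a stationary probability law. It satisfies $\mu(u)=\kappa(\cA^2w)/B=\kappa(\cA w)/B=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}, points b.\ and c.]
Let $\E_\mu$ refer to the chain started from $\mu$, with $\theta_0\in[0,\pi)$. By \eqref{eq:mix}, the spin marginal of $\mu$ is $w^2dS$. Define $\Xi(S,\theta)$ by requiring that $\partial_\theta\Xi=u/B$ and that the $\pi$-periodic function $\Xi-\theta$ have mean zero in $\theta$. Put $\Xi_n=\Xi(S_n,\theta_n)$, so that $\Xi_n=\theta_n+O(1)$.

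By point i.\ of Lemma \ref{lem:u}, the drift $\E_\mu[\Xi_{x+1}-\Xi_x\mid S_x,\theta_x]$ has zero derivative in $\theta_x$. It is thus a bounded function of $S_x$. So $\Xi_n-\Xi_0$ is the sum of a martingale with bounded increments and an additive functional of the spin chain. By \eqref{eq:mix},
\begin{equation}\label{eq:varXi}
\operatorname{Var}_\mu(\Xi_n)\le Cn .
\end{equation}

Since $q\ge0$ is smooth, $|j_x|\le Cq^{-1/2}$. Moreover $q$ is comparable to $1+\mathbf n\cdot\mathbf n'$, so $q^{\beta-1}$ is integrable and $j_x\in L^2$. For $0\le x<n$, let $D_x=\sum_{y=x+1}^n\partial_{\varphi_y}$. This rotation changes only the factor $q(S_x,S_{x+1})^\beta$ in the density of the chain. Integration by parts gives
\begin{equation}\label{eq:ibp}
\beta\,\E_\mu[j_xf]=-\E_\mu[D_xf].
\end{equation}
In particular, the $j_x$ are martingale differences, and $J'=\sum_{x=0}^{n-1}j_x$ has $L^2$ norm $O(\sqrt n)$.

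The substitution \eqref{eq:rot} conjugates both $P(S)$ and $Q_\theta$ by $e^{i\alpha\sigma_3}$. So it leaves $u$ unchanged and adds $\alpha$ to $\Xi$. Together with \eqref{eq:area}, this gives
\[
-2D_x\Xi_n=1-\frac{u(S_n,\theta_n)}B\,\frac{p_x}{p_n}.
\]
By \eqref{eq:ibp} and points i.\ and iii.\ of Lemma \ref{lem:u},
\begin{equation}\label{eq:overlap}
\E_\mu[j_x\Xi_n]=\frac{1-1/B}{2\beta},\qquad0\le x<n .
\end{equation}

It remains to pass to the ring. Let $m=\lceil\log^2N\rceil$, $n=N-m$ and $S_0=S_N$. Sample $\theta_0$ from its conditional law given $S_0$ under $\mu$. By \eqref{eq:mix}, the law of $(\theta_0,S_0,\dots,S_n)$ on the ring has density $1+O(e^{-cm})$ with respect to its law under $\E_\mu$. By \eqref{eq:RF}, $R_N=\Xi_n+O(m)$. Also $\|J-J'\|_{L^2}\le Cm$ by translation invariance.

Since $R_N$ is odd, it has mean zero, and \eqref{eq:varXi} gives $\E_{\beta,N}[R_N^2]\le CN$. Then \eqref{eq:overlap} and the Cauchy--Schwarz inequality give
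\[
\E_{\beta,N}[JR_N]=N\,\frac{1-1/B}{2\beta}+O\big(m\sqrt N\big).
\]
This proves point b.

The flow preserves both the Gibbs measure and $R_N$. Hence
\[
\E_{\beta,N}[JR_N]^2=\E_{\beta,N}\Big[R_N\,\frac1T\int_0^TJ(t)\,dt\Big]^2
\le CN\;\E_{\beta,N}\Big[\Big(\frac1T\int_0^TJ(t)\,dt\Big)^2\Big],
\]
and point c.\ follows from point b.
\end{proof}

\appendix
\section{Technical Results}\label{app}

\subsection*{Proof of Lemma \ref{lem:two}}

We use the vector field $V$ of the chain $S_1,\dots,S_m$, and the notation of \eqref{eq:Varg}. Let $\alpha_0$ be independent of the spins, with probability density $1/(\pi k_\delta)$ on $[-\pi/2,\pi/2)$. Set
\[
\widehat V=V+k_\delta(\alpha_0)\,\partial_{\alpha_0}.
\]
Since $\partial_{\alpha_0}\alpha_m=|z_m|^{-2}$ and $V\theta_m=0$, equation \eqref{eq:Varg} gives $\widehat V\alpha_m=p_mk_\delta(\alpha_m)$.

The function $p_m$ does not depend on $\alpha_0$. So, by Lemma \ref{lem:V}, the field $\widehat V/p_m$ preserves the joint law of the spins and $\alpha_0\bmod\pi$. Consequently,
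\[
\E\big[k_\delta(\alpha_m)f'(\alpha_m)\big]=0
\]
for every smooth $\pi$-periodic $f$. This means that $\alpha_m\bmod\pi$ has the same law as $\alpha_0$.

By \eqref{eq:area} and Lemma \ref{lem:iid}, the derivative of the angle map at $\lambda+\delta$ is positive with mean one. Hence $\E|\arg z_m-\theta_m(\lambda+\delta)|=\E|\alpha_0|$. The expectation in the lemma is therefore at most
\[
2\,\E|\alpha_0|\le C\int_0^{\pi/2}\frac{\delta\,\alpha}{\delta^2+\alpha^2}\,d\alpha\le C\delta\log(1/\delta).
\]
This proves the lemma. \qed

\subsection*{Proof of Lemma \ref{lem:Phi}}

We use the usual refactorization argument for Yang--Baxter maps \cite{Ves}. The Lax matrix has the symmetries
\begin{equation}\label{eq:sym}
\overline{L(\bar\lambda)}=\sigma_1L(\lambda)\sigma_1,\qquad L(\lambda+i\pi)=-\sigma_3L(\lambda)\sigma_3 .
\end{equation}
The zeros of its determinant are the points $\pm\lambda_*+i\pi\Z$, and they are simple.

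Let $G(\lambda)$ be the left-hand side of \eqref{eq:zc}. Since $\tau\ne0$, the matrix $G(\lambda_*-\tau/2)$ has rank one. Any solution must satisfy $\ker P(S_1')=\ker G(\lambda_*-\tau/2)$. By \eqref{eq:P}, this determines $S_1'$ as a smooth function of $(S_1,S_2)$. With this choice,
\[
X(\lambda)=G(\lambda)L(S_1';\lambda+\tau/2)^{-1}
\]
is regular at $\lambda_*-\tau/2$. It satisfies \eqref{eq:sym}, so it is entire and $2\pi i$-periodic. As $\re\lambda\to\pm\infty$,
\[
X(\lambda)=\tfrac12e^{\pm(\lambda-\tau/2)}\big(e^{\pm i\chi_2'\sigma_3}+o(1)\big),\qquad\chi_2':=\chi_1+\chi_2-\chi_1'.
\]
By Liouville's theorem and \eqref{eq:sym}, $X$ has the form \eqref{eq:L} at the point $\lambda-\tau/2$, with parameters $\chi_2'$ and some $b_2'\in\C$.

Taking determinants gives $|b_2'|^2+\sin^2\chi_2'=\sin^2\eta$, so $\chi_2'\in[-\eta,\eta]+\pi\Z$. The function $\chi_2'$ is continuous and equals $\eta$ when $s_1=s_2=1$. Hence it always lies in $[-\eta,\eta]$. This defines $S_2'$ and proves that $s_1+s_2$ is conserved. The same construction with $-\tau$ gives a smooth inverse.

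It remains to prove that $\Phi$ is symplectic. The map $(S_1',S_2')\mapsto G$ is an immersion. Indeed, if a tangent vector does not move $G$, then it does not move the kernel above. So it moves neither $S_1'$ nor $S_2'$.

Fix $\lambda\in\R$ and $\theta_0$. The two sides of \eqref{eq:zc} are chains with the same $\xi_2$. By point i.\ of Lemma \ref{lem:V}, their vector fields produce the same variation of $G$. Hence $\Phi$ maps one field to the other. By point iii., $\Phi$ maps the Hamiltonian field of $\theta_2$ to the Hamiltonian field of $\theta_2$.

As $\lambda$ and $\theta_0$ vary, the differentials $d\theta_2$ span the cotangent space. To see this, suppose that they all vanish on a tangent vector. Then $G^{-1}dG$, viewed as a real-linear map of $\C$, preserves every line and is traceless. It therefore vanishes for all real $\lambda$, and the vector is zero. It follows that $\Phi$ preserves the Poisson bracket. \qed

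\end{document}
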